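\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\given}{\;\middle|\;}

\title{One Greedy Lemma Suffices for Online Packing LPs\\
in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kesselheim, Radke, T\"onnis, and
V\"ocking: their primal algorithm for online packing LPs in the random-order
model is $1-O(\sqrt{(\log d)/B})$-competitive, where $d$ is the column sparsity
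and $B$ is the capacity ratio. The original proof uses one concentration
argument to show that tentative allocations usually fit, and another to show
that a sampled LP with scaled capacities has a large optimum. We show that the
second argument is unnecessary. A single lemma about greedy acceptance, proved
from Markov's inequality, yields both facts. The algorithm and the model are
unchanged, and we obtain the explicit ratio $1-9\sqrt{(1+\ln d)/B}$.
\end{abstract}

\section{Introduction}

In online resource allocation, a stock of resources is fixed in advance and
requests appear one after another. A request can be served in several ways, each
of which earns a profit and uses part of the stock. The decision on a request is
final and must be made before the next one is seen. In hindsight the problem is
a packing linear program, whose columns the algorithm learns one group at a
time.

If the requests are arbitrary but their order is uniformly random, an online
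algorithm can approach the offline optimum as the capacities grow. Kesselheim,
Radke, T\"onnis, and V\"ocking~\cite{KRTV} found the optimal rate, and achieved
it with a very simple algorithm. In every round it solves the LP on the requests
seen so far, with proportionally reduced capacities. It rounds the share of the
current request to a tentative allocation, which it keeps if there is room.
The analysis is much longer than the algorithm. It has a \emph{value} part,
which shows that the reduced LP retains nearly its share of the optimum, and a
\emph{feasibility} part, which shows that there usually is room.

In this paper, we obtain both parts from one lemma. The feasibility part says
that accepting random columns for as long as they fit loses little profit. The
value part asks for a good feasible solution of the reduced LP, and accepting
random columns for as long as they fit is a way to construct one.

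\subsection{Model and Definitions}
\label{sec:model}

We use the model of~\cite{KRTV}. There are $m$ resources with capacities $b_i$
and $n$ requests with $K$ options each. Option $k$ of request $j$ has profit
$c_{j,k}\ge 0$ and needs $a_{i,j,k}\ge 0$ units of resource $i$. Let $A$ be the
matrix of these demands, with one row per resource and one column per pair
$(j,k)$. For a set $S\subseteq[n]$ of requests, the \emph{scaled LP} is
\[
V(S)=\max_{x\in\mathcal{P}(S)}c^Tx,
\qquad
\mathcal{P}(S)=\Bigl\{x\ge 0 \;:\; Ax\le \tfrac{|S|}{n}\,b,\quad
\sum_{k}x_{j,k}\le \one_{\{j\in S\}}\ \text{ for all } j\in[n]\Bigr\}.
\]
The benchmark is the fractional optimum $\OPT=V([n])$. An online algorithm knows
only $b$ and $n$ at the start and sees the requests in uniformly random order.
On each arrival it irrevocably selects at most one option, subject to the
capacities $b$. Its total profit is denoted by $\ALG$.

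The \emph{column sparsity} $d\ge1$ is the largest number of non-zero entries in
a column of $A$. After discarding zero rows, the \emph{capacity ratio} is
$B=\min_i\,(b_i/\max_{j,k}a_{i,j,k})$, which we assume to be positive.
Throughout, $L=1+\ln d$. As in~\cite{KRTV}, $\log d$ in asymptotic bounds stands
for $\max\{1,\log_2 d\}$, so that $L=\Theta(\log d)$.

A \emph{choice} is a vector that is either zero or the unit vector of one pair
$(j,k)$. To \emph{round $x$ at request $j$} is to draw, with fresh randomness,
the choice $(j,k)$ with probability $x_{j,k}$ for each $k$, and the zero choice
with the remaining probability. Vector inequalities are coordinatewise, and
$\one$ is the all-ones vector.

\subsection{Our Results}

We prove that the algorithm of~\cite{KRTV} satisfies
\[
\Ex{\ALG}\ge\left(1-9\sqrt{\frac{1+\ln d}{B}}\right)\OPT
\]
on every instance (Theorem~\ref{thm:main}). This is the main theorem of that
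paper in its full generality. Requests may have several options, profits are
unrestricted, the bound depends on $d$ and not on $m$, and the algorithm is told
neither $B$ nor $d$. The original proof has the constant $45$ in place of $9$.
We do not revisit the further results of~\cite{KRTV} on small capacities,
truthfulness, and generalized assignment.

Our contribution is the simpler proof. The value part of~\cite{KRTV} restricts
an optimal solution to the sample and shrinks each variable according to its
most overloaded resource. It then verifies a correlation condition, invokes the
Chernoff bound for dependent variables from~\cite{PS}, and estimates the
expected shrinking factor by splitting a series into three ranges. We replace
all of this by a symmetry argument and a second use of the feasibility lemma.
That lemma in turn needs only one exponential moment, with the same parameter in
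every round. It covers all rounds, so the beginning and the end of the sequence
need no separate treatment. No concentration theorem or other outside result is
used as a black box.

\subsection{Related Work}

Following the work of Devanur and Hayes~\cite{DH} on AdWords, the first
$(1-\epsilon)$-competitive algorithms for packing LPs in random order learned
dual prices from a sample~\cite{AWY,FHKMS,MR}. They need $B$ to grow at least
linearly in $m$. Agrawal, Wang, and Ye~\cite{AWY} showed that
$B=\Omega(\epsilon^{-2}\log m)$ is necessary, and Kleinberg~\cite{Kleinberg}
showed that $B=\Omega(\epsilon^{-2})$ is necessary already for one resource. The
theorem of~\cite{KRTV} matches both bounds. It is the only proof of the full
statement that we know of, and our comparisons refer to its arXiv version.

Other algorithms, with modular analyses, come from online learning. Agrawal and
Devanur~\cite{AD} require $B=\Omega(\epsilon^{-2}\log m)$ and assume that every
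single profit is small compared to $\OPT$. Gupta and Molinaro~\cite{GM} remove
the assumption on profits for requests with one option, when
$B=\Omega(\epsilon^{-2}\log(m/\epsilon))$. Both algorithms take $\epsilon$ as
input, and neither guarantee is in terms of $d$. The survey of Gupta and
Singla~\cite{GS} quotes the optimal rate but presents the weaker bound
$1-O(\sqrt{(m\log n)/B})$. Recently, Faw, Singla, and Wang~\cite{FSW} used
random-order algorithms as subroutines for adversarial arrivals with samples.

The ingredients of our proof are known. Conditioning on later rounds while
keeping the earlier order random is the central idea of Kesselheim et
al.~\cite{KRTV13,KRTV}. Our Lemma~\ref{lem:greedy} is an abstract form of their
feasibility lemma, proved by the usual Chernoff computation. Conditioning on a
column and taking a union bound over its $d$ resources is standard for sparse
packing problems and contention resolution~\cite{BKNS,CVZ}. Devanur et
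al.~\cite{DJSW} use the rounding of an optimal solution on independent requests
as a tool of analysis. Our passage from independent requests to a random subset
is the averaging argument behind Hoeffding's comparison of sampling with and
without replacement~\cite[Theorem~4]{Hoeffding}; see~\cite{LP,BPS} for its
formulation as a coupling. What appears to be new is the use of this coupling to
deduce the value part from the feasibility part.

\section{A Short Analysis of the Primal Algorithm}

Algorithm~\ref{alg:primal} is the algorithm of~\cite{KRTV}. For every
$S\subseteq[n]$, let $\tilde x(S)$ be an optimal solution of the scaled LP. As
in the original analysis, it depends on the set $S$ and not on the order in
which its members arrived. For example, one may take the lexicographically
smallest optimum.

\begin{algorithm}[ht]
\caption{The primal algorithm of Kesselheim et al.~\cite{KRTV}}
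\label{alg:primal}
$y:=0$\;
\For{$\ell=1,\dots,n$}{
  Receive request $j_\ell$ and put $S_\ell:=\{j_1,\dots,j_\ell\}$\;
  Round $\tilde x(S_\ell)$ at request $j_\ell$ to obtain the tentative choice
  $x^{(\ell)}$\;
  \If{$A(y+x^{(\ell)})\le b$}{$y:=y+x^{(\ell)}$\;}
}
\end{algorithm}

Multiplying row $i$ and its capacity by $B/b_i$ changes neither the sets
$\mathcal{P}(S)$ nor the outcome of any feasibility test. For the analysis we
may therefore assume that
\[
b=B\one \qquad\text{and}\qquad 0\le a_{i,j,k}\le 1 .
\]

We first study the feasibility test on its own (Lemma~\ref{lem:greedy}). We then
apply the result twice: to independent choices, in order to bound the scaled LP
(Lemma~\ref{lem:value}), and to the tentative choices of the algorithm
(Theorem~\ref{thm:main}).

\subsection{Greedy Acceptance}

Let $x^{(1)},\dots,x^{(N)}$ be a sequence of choices, in which a request may
occur more than once. \emph{Greedy with capacity $C$} starts from $y=0$. For
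$r=1,\dots,N$, it adds $x^{(r)}$ to $y$ if $A(y+x^{(r)})\le C\one$, and rejects
$x^{(r)}$ otherwise. The next lemma says that greedy rejects little if each
round uses at most its share of the capacity in expectation, whatever happens in
the \emph{later} rounds.

\begin{lemma}
\label{lem:greedy}
Let $C>0$, and let $x^{(1)},\dots,x^{(N)}$ be random choices with
\begin{equation}
\label{eq:share}
\Ex{Ax^{(r)}\given x^{(r+1)},\dots,x^{(N)}}\le\frac{C}{N}\,\one
\qquad\text{for all } r\in[N].
\end{equation}
Then there are numbers $q_1,\dots,q_N\in[0,1]$ such that the output $y$ of
greedy with capacity $C$ satisfies
\[
\Ex{c^Ty}\ge\sum_{r=1}^N(1-q_r)\,\Ex{c^Tx^{(r)}}
\qquad\text{and}\qquad
\frac1N\sum_{r=1}^Nq_r\le3\sqrt{\frac{L}{C}} .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{L/C}$. We may assume $\lambda\le1$, since otherwise all $q_r$
can be set to $1$. Fix a round $r$, and let $u_r=1-(r-1)/N$.

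Consider a resource $i$ and its demands $X_s=(Ax^{(s)})_i\in[0,1]$. As
$\e^z\le1+z+z^2$ on $[0,1]$, we have
$\e^{\lambda X_s}\le1+(\lambda+\lambda^2)X_s$. By~\eqref{eq:share},
\[
\Ex{\e^{\lambda X_s}\given x^{(s+1)},\dots,x^{(N)}}
\le \e^{(\lambda+\lambda^2)C/N}.
\]
For $s<r$, this conditioning fixes $X_{s+1},\dots,X_{r-1}$ and $x^{(r)}$. We can
therefore integrate out $X_1,\dots,X_{r-1}$, in this order. For
$Z_i=X_1+\dots+X_{r-1}$ this gives, using $\lambda^2C=L$,
\[
\Ex{\e^{\lambda Z_i}\given x^{(r)}}
\le \e^{(\lambda+\lambda^2)C(1-u_r)}
\le \e^{\lambda C(1-u_r)+L}.
\]

If $x^{(r)}$ is rejected, then $Z_i>C-1$ for one of the at most $d$ resources
that $x^{(r)}$ uses. Markov's inequality and a union bound yield
\[
\Prob{x^{(r)}\text{ is rejected}\given x^{(r)}}
\le d\,\e^{\lambda C(1-u_r)+L-\lambda(C-1)}
\le \e^{L(2-u_r/\lambda)},
\]
because $d\,\e^\lambda\le \e^L$ and $\lambda C=L/\lambda$. So the first claim
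holds with $q_r=h(u_r)$, where $h(u)=\min\{1,\e^{L(2-u/\lambda)}\}$. The
function $h$ is non-increasing, and $u_r$ runs through
$\frac1N,\frac2N,\dots,1$. Hence
\[
\frac1N\sum_{r=1}^Nq_r\le\int_0^\infty h(u)\,\mathrm{d}u
=2\lambda+\frac{\lambda}{L}\le3\lambda . \qedhere
\]
\end{proof}

\subsection{The Value of the Scaled LP}

To find a good solution of the scaled LP, we round an optimal solution of the
full LP at random requests and let greedy enforce the scaled capacities. We draw
the requests \emph{with} replacement, which makes~\eqref{eq:share} immediate.
Greedy may then serve a request several times, but this defect disappears on
averaging.

\begin{lemma}
\label{lem:value}
If $S$ is a uniformly random subset of $[n]$ of size $\ell\ge1$, then
\[
\Ex{V(S)}\ge\left(1-3\sqrt{\frac{Ln}{B\ell}}\right)\frac{\ell}{n}\,\OPT .
\]
\end{lemma}

\begin{proof}
Let $x^*=\tilde x([n])$. Draw $j_1,\dots,j_\ell$ independently and uniformly
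from $[n]$, and round $x^*$ at $j_r$ to obtain a choice $x^{(r)}$. These choices
are independent with mean $x^*/n$, so they satisfy~\eqref{eq:share} with
$N=\ell$ and $C=\ell B/n$. Each has expected profit $\OPT/n$. By
Lemma~\ref{lem:greedy}, the output $y$ of greedy with capacity $C$ satisfies
\[
\Ex{c^Ty}\ge\left(1-3\sqrt{\frac{Ln}{B\ell}}\right)\frac{\ell}{n}\,\OPT .
\]

Now complete $\{j_1,\dots,j_\ell\}$ to a set $S$ of size $\ell$ by adding
uniformly random further requests. The joint distribution of
$(j_1,\dots,j_\ell,S)$ is invariant under permutations of $[n]$. Thus $S$ is a
uniformly random set of size $\ell$, and given $S$, each $j_r$ is uniform on
$S$. The vector $\bar y=\Ex{y\given S}\ge0$ therefore satisfies
\[
A\bar y\le C\one=\frac{\ell}{n}\,b
\qquad\text{and}\qquad
\sum_k\bar y_{j,k}\le\sum_{r=1}^{\ell}\Prob{j_r=j\given S}=\one_{\{j\in S\}}
\quad\text{for all } j .
\]
So $\bar y\in\mathcal{P}(S)$, and $\Ex{V(S)}\ge\Ex{c^T\bar y}=\Ex{c^Ty}$.
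\end{proof}

\subsection{The Competitive Ratio}

Algorithm~\ref{alg:primal} is greedy with capacity $B$, run on its own tentative
choices. It remains to check~\eqref{eq:share} for these choices and to add up
their profits.

\begin{theorem}
\label{thm:main}
On every instance with column sparsity $d$ and capacity ratio $B$,
Algorithm~\ref{alg:primal} computes a feasible integral allocation with
\[
\Ex{\ALG}\ge\left(1-9\sqrt{\frac{1+\ln d}{B}}\right)\OPT .
\]
In particular, it is $1-O(\sqrt{(\log d)/B})$-competitive against the fractional
optimum.
\end{theorem}

\begin{proof}
The allocation is feasible and integral by construction. Let $H_\ell$ consist of
the requests and the tentative choices of all rounds after $\ell$. It determines
the set $S_\ell$. A tentative choice depends only on the current request, the
set of requests seen, and its own coins. Hence $H_\ell$ reveals nothing about
the order within $S_\ell$ or the coins of round $\ell$. Given $H_\ell$, the
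request $j_\ell$ is thus uniform on $S_\ell$, and
\begin{equation}
\label{eq:mean}
\Ex{x^{(\ell)}\given H_\ell}=\frac1\ell\,\tilde x(S_\ell).
\end{equation}

Since $A\tilde x(S_\ell)\le\frac{\ell}{n}B\one$, we get
$\Ex{Ax^{(\ell)}\given H_\ell}\le\frac Bn\one$. As $H_\ell$ includes
$x^{(\ell+1)},\dots,x^{(n)}$, this implies~\eqref{eq:share} with $N=n$ and
$C=B$. Writing $\epsilon=\sqrt{L/B}$, we also get from~\eqref{eq:mean} and
Lemma~\ref{lem:value} that
\[
\Ex{c^Tx^{(\ell)}}=\frac1\ell\,\Ex{V(S_\ell)}
\ge\left(1-3\epsilon\sqrt{n/\ell}\right)\frac{\OPT}{n}.
\]
Finally, Lemma~\ref{lem:greedy} and the bound
$\sum_{\ell=1}^n\ell^{-1/2}\le2\sqrt n$ give
\begin{align*}
\Ex{\ALG}
&\ge\frac{\OPT}{n}\sum_{\ell=1}^n(1-q_\ell)
  \left(1-3\epsilon\sqrt{n/\ell}\right)\\
&\ge\left(1-\frac1n\sum_{\ell=1}^nq_\ell
  -\frac{3\epsilon}{\sqrt n}\sum_{\ell=1}^n\frac{1}{\sqrt\ell}\right)\OPT
\;\ge\;(1-3\epsilon-6\epsilon)\,\OPT . \qedhere
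\end{align*}
\end{proof}

\end{document}
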